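# When do competing forces fragment a rotating Bose gas?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trapped bosons with a weak attractive contact force put all their angular momentum into the centre of mass, and their condensate fragments. We extend this theorem of Wilkin, Gunn and Smith to two-, three-, …, $N$-body forces of both signs. It is enough that the energy $E_M$ of $M$ non-rotating atoms be concave in $M$. The gap is then exactly $NE_{N-1}/(N-1)-E_N$ at every angular momentum $L\ge2$. If the couplings change sign at most once, as for any combination of two- and three-body forces, we obtain a necessary and sufficient condition. For mixtures, the centre of mass carries the rotation in every subsystem and for all masses if and only if the energy at rest is submodular.

---

Atoms that attract in pairs need not attract in larger groups. Confinement generates effective many-body forces [1], and a three-body repulsion can be engineered [2]. When attraction and repulsion compete, mean-field calculations find centre of mass rotation in some regimes and vortices in others [3].

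The exact results concern pair forces. Wilkin, Gunn and Smith [4] proved that, for weak contact attraction in a harmonic trap, the lowest state of angular momentum $L$ is a pure centre of mass excitation. It is fragmented in the sense of Nozières and Saint James [5], although it is condensed in the centre of mass frame [6]. They also found an excited state, and left open whether it is always the first. Mottelson described the low-lying modes [7]. Hussein and Vorov extended the Perron–Frobenius proof of Ref. [4] to pair potentials with negative off-diagonal matrix elements [8], and general central pair forces were treated in Ref. [9].

In this Letter we replace the sign condition on matrix elements by a condition on the gas at rest: its chemical potential should not rise as atoms are added. The individual forces may have either sign. The proof rests on an identity which shows that removing a quantum of angular momentum from a random particle cannot raise the mean interaction energy. It was suggested by monotonicity arguments for contracting unions of balls [10] and for photon loss [11].

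The closest result on the gap comes from probability theory. An attractive pair contact force acts on monomials as the binomial splitting process, whose gap Quattropani and Sau showed to be independent of the number of quanta [12]. For such forces our gap formulae reduce to theirs. With couplings of both signs there is in general no underlying Markov process.

We treat two models. The first consists of identical bosons with contact forces of every order. The second allows unequal masses, unequal couplings and a finite range. As in Ref. [4], we work to first order in the interaction, except in one paragraph that treats finite coupling.

Take $N\ge2$ particles in the plane, with $z_i=x_i+iy_i$ and

$$
H=\frac12\sum_i\left(-\nabla_i^2+|z_i|^2\right)+\eta U,\qquad
U=-\sum_{r=2}^N r\pi^{r-1}b_r\sum_{i_1<\dots<i_r}\ \prod_{k=2}^r\delta^2(z_{i_1}-z_{i_k}),
\tag{1}
$$

where $0<\eta\ll1$. The $r$-body force is attractive when $b_r>0$. At $\eta=0$ the lowest states of angular momentum $L\ge0$ are $\psi\,e^{-\sum|z_i|^2/2}$, with $\psi$ a homogeneous polynomial of degree $L$ in the $z_i$. We work with $\psi$ and the measure $\prod_i e^{-|z_i|^2}d^2z_i/\pi$. Then $a_i=\partial/\partial z_i$ has adjoint $z_i$, and $\hat L=\sum_ia_i^\dagger a_i$. We impose Bose symmetry only where stated, because the proof passes through non-symmetric states.

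For a set $S$ of particles, make a real orthogonal change of coordinates to their centre of mass and $|S|-1$ relative coordinates $\zeta_\mu$. Put $c_\mu=\partial/\partial\zeta_\mu$ and $L_S=\sum_\mu c_\mu^\dagger c_\mu$. For any operator $X$,

$$
\sum_\mu c_\mu^\dagger Xc_\mu=\frac1{|S|}\sum_{i<j\in S}d_{ij}^\dagger Xd_{ij},\qquad d_{ij}=a_i-a_j,
\tag{2}
$$

since both sides equal $\sum_{i\in S}a_i^\dagger Xa_i-|S|^{-1}\sum_{i,j\in S}a_i^\dagger Xa_j$. Let $P_S$ be the orthogonal projector onto $L_S=0$. It replaces each $z_i$, $i\in S$, by the mean of these coordinates. With the normalisation in Eq. (1), degenerate perturbation theory reduces $U$ to

$$
W=-\sum_{|S|\ge2}b_{|S|}P_S .
\tag{3}
$$

The interaction energy of $M$ atoms at $L=0$ is $E_M=-\sum_{r\ge2}\binom Mr b_r$, with $E_0=E_1=0$. We need two combinations of these energies:

$$
\kappa_n=2E_{n+1}-E_n-E_{n+2}=\sum_{s=0}^n\binom ns b_{s+2},
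\tag{4}
$$

$$
\Delta=\frac N{N-1}E_{N-1}-E_N=\sum_{r=2}^Nw_r,\qquad w_r=\frac Nr\binom{N-2}{r-2}b_r .
\tag{5}
$$

Let $z_c$ be the centre of mass of all the particles, and define the normalised states

$$
\Psi_L\propto z_c^L,\qquad \Phi_L\propto z_c^{L-2}\phi,\qquad \phi=\sum_{i<j}(z_i-z_j)^2 .
$$

Our first result is the following. *Suppose that either*

*(A) $E_M$ is concave, that is, $\kappa_n\ge0$ for $0\le n\le N-2$; or*

*(B) $s_m=w_2+\dots+w_m\ge0$ for $2\le m\le N$.*

*Then $\Delta\ge0$, and for every $L$*

$$
W\ \ge\ E_N+\Delta\left(1-|\Psi_L\rangle\langle\Psi_L|\right)
\tag{6}
$$

*on all polynomials of degree $L$. The state $\Psi_L$ has energy $E_N$, and for $L\ge2$ the state $\Phi_L$ has energy $E_N+\Delta$. If $N\ge3$ and the inequalities in (A), or those in (B), are all strict, then $\Phi_L$ is the only first excited state of the bosons.*

The ground state is thus unique whenever $\Delta>0$. Under (A) this holds unless $W=0$, because $(N-1)\Delta=\sum_{n=0}^{N-2}(n+1)\kappa_n$. The model of Ref. [4] has only $b_2>0$, so that $\kappa_n=b_2$ and $\Delta=Nb_2/2$. A very different example is $b_r=(-1)^r$, where every second force is repulsive. It has $E_M=1-M$ for $M\ge1$, obeys (A), and has gap $1/(N-1)$.

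The Perron–Frobenius sign condition fails as soon as a three-body repulsion is added to the pair attraction. Only the three-body term connects $z_1z_2z_3$ to $z_1^3$, so that matrix element is positive.

To prove Eq. (6), let $\mathcal I_\ell$ be the space of translation invariant homogeneous polynomials of degree $\ell$. The polynomials of degree $L$ form the orthogonal sum of the spaces $z_c^{L-\ell}\mathcal I_\ell$, $0\le\ell\le L$, and $W$ acts only on the second factor. Let $\epsilon_\ell$ be its lowest eigenvalue on $\mathcal I_\ell$. Clearly $\epsilon_0=E_N$. Equation (2) with $X=1$ gives the sum rule

$$
\sum_Sb_{|S|}L_S=\frac\Delta N\sum_{i<j}d_{ij}^\dagger d_{ij}=\ell\Delta\quad\text{on }\mathcal I_\ell .
\tag{7}
$$

On $\mathcal I_1$ we have $P_S=1-L_S$, so $\epsilon_1=E_N+\Delta$. The polynomial $\phi$ equals $N\sum_\mu\zeta_\mu^2$ plus terms free of the $\zeta_\mu$, so $P_S\phi=(1-L_S/2)\phi$. Hence $W\phi=(E_N+\Delta)\phi$. These facts hold for all couplings. It therefore suffices to establish the ordering

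$$
\epsilon_0\le\epsilon_1\le\epsilon_2\le\cdots .
\tag{8}
$$

The sum $\sum_ia_i^\dagger P_Sa_i$ is unchanged by an orthogonal change of coordinates. Choose the $\zeta_\mu$ of $S$, the centre of mass of $S$, and the coordinates outside $S$. Every mode other than the $c_\mu$ commutes with $P_S$, and $L_SP_S=0$. Therefore

$$
\sum_ia_i^\dagger P_Sa_i-\hat LP_S=\sum_\mu c_\mu^\dagger P_Sc_\mu .
$$

Multiplying by $b_{|S|}$, summing over $S$ and using Eq. (2), we obtain the identity

$$
\hat LW-\sum_ia_i^\dagger Wa_i=\sum_{i<j}d_{ij}^\dagger K_{ij}d_{ij},\qquad
K_{ij}=\sum_{S\ni i,j}\frac{b_{|S|}}{|S|}P_S .
\tag{9}
$$

Suppose that every $K_{ij}\ge0$. Let $\psi\in\mathcal I_\ell$, $\ell\ge1$, be a normalised eigenvector with eigenvalue $\epsilon_\ell$. Each $a_i\psi$ lies in $\mathcal I_{\ell-1}$, so

$$
\ell\epsilon_\ell\ \ge\ \sum_i\langle a_i\psi|W|a_i\psi\rangle\ \ge\ \epsilon_{\ell-1}\sum_i\|a_i\psi\|^2=\ell\epsilon_{\ell-1}.
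\tag{10}
$$

This is Eq. (8). By symmetry, it remains only to show that $K_{12}\ge0$.

Assume (A). Let $\Pi_i(\xi)$ project particle $i$ onto the coherent state with $a_i=\xi$. A product of equal coherent states on $S$ is the vacuum of the relative modes times a centre of mass coherent state of amplitude $\sqrt{|S|}\,\xi$. Completeness of the latter states gives

$$
\int\frac{d^2\xi}\pi\prod_{i\in S}\Pi_i(\xi)=\frac{P_S}{|S|}.
\tag{11}
$$

The factor $1/|S|$ is exactly the one in Eq. (9). At fixed $\xi$ the $\Pi_i$ are commuting projectors. With $n'(\xi)=\sum_{k\ge3}\Pi_k(\xi)$, Eq. (4) therefore yields

$$
K_{12}=\int\frac{d^2\xi}\pi\,\Pi_1\Pi_2\sum_sb_{s+2}\binom{n'(\xi)}s
=\int\frac{d^2\xi}\pi\,\Pi_1\Pi_2\,\kappa_{n'(\xi)}\ \ge\ \tfrac12\big(\min_n\kappa_n\big)P_{12}.
\tag{12}
$$

Assume instead (B). Let $\bar P_r$ be the average of $P_S$ over the $r$-element sets containing 1 and 2, and put $\bar P_{N+1}=0$. Since $P_S\ge P_{S'}$ for $S\subset S'$, we have $\bar P_r\ge\bar P_{r+1}$. Summation by parts gives

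$$
NK_{12}=\sum_rw_r\bar P_r=\sum_{m=2}^Ns_m(\bar P_m-\bar P_{m+1})\ \ge\ \big(\min_ms_m\big)P_{12}.
\tag{13}
$$

This proves Eqs. (8) and (6) in both cases. In particular $\Delta=\epsilon_1-\epsilon_0\ge0$.

The degree of condensation follows at once. The one-particle density matrix of $\Psi_L$ has eigenvalues [4]

$$
\rho_m=\binom LmN^{-m}(1-1/N)^{L-m}.
$$

For $L=qN$ and $N\to\infty$ this becomes a Poisson law, whose largest weight behaves as $(2\pi q)^{-1/2}$ at large $q$. The gap extends the conclusion to nearby states. If $\Delta>0$ and a bosonic state of angular momentum $L$ has energy at most $E_N+\theta\Delta$, Eq. (6) shows that its squared overlap with $\Psi_L$ is at least $1-\theta$. Its trace distance from $\Psi_L$ is then at most $\sqrt\theta$, so its condensate fraction is at most $\max_m\rho_m+\sqrt\theta$.

We next show that the first excited state is unique. With strict inequalities, Eq. (12) or (13) gives $K_{ij}\ge cP_{ij}$ for some $c>0$. Write $W=W'-2c\sum_{i<j}P_{ij}$. The operators $K_{ij}$ of both terms are non-negative, so each term obeys its own Eq. (6). Since $E_N+\Delta$ is linear in the couplings, a state $\psi\in\mathcal I_\ell$, $\ell\ge1$, with this energy saturates both bounds. For the pair term, Eq. (7) turns this into

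$$
\sum_{i<j}\langle\psi|\,1-P_{ij}-L_{ij}/\ell\,|\psi\rangle=0 .
$$

Each summand is non-negative, and vanishes only if $\psi$ has no components other than $L_{ij}=0$ and $L_{ij}=\ell$. Thus $d_{ij}\psi=\gamma_{ij}(z_i-z_j)^{\ell-1}$ with constants $\gamma_{ij}$.

For any three particles, $d_{ij}+d_{jk}+d_{ki}=0$. When $\ell\ge3$ the polynomials $x^{\ell-1}$, $y^{\ell-1}$ and $(x+y)^{\ell-1}$ are linearly independent, so every $\gamma_{ij}$ vanishes. Together with $\sum_ia_i\psi=0$, this forces $\psi=0$. Finally, $\mathcal I_1$ contains no non-zero symmetric polynomial, and those of $\mathcal I_2$ are multiples of $\phi$. This completes the proof of the first result.

Case (A) is also a statement about the local density. Put $\hat n(\xi)=\sum_i\Pi_i(\xi)$. By Eq. (11), $W=\int\hat n\,(E_{\hat n}-E_{\hat n-1})\,d^2\xi/\pi$, where the integrand is zero at $\hat n=0$. Also $\int\hat n\,d^2\xi/\pi=N$. For any non-decreasing $f$ we may choose $E_n-E_{n-1}=f(1)-f(n)$, and then Eq. (6) implies

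$$
\int\frac{d^2\xi}\pi\,\hat n(\xi)f(\hat n(\xi))\ \le\ \sum_{n=1}^Nf(n).
\tag{14}
$$

In a product state $\sigma^{\otimes N}$, the number $\hat n(\xi)$ is binomial with parameter $Q(\xi)=\mathrm{Tr}\,\sigma\Pi(\xi)$. Take $f(n)=F(n/N)$ with $F$ continuous and non-decreasing, and divide by $N$. As $N\to\infty$, dominated convergence gives $\int QF(Q)\,d^2\xi/\pi\le\int_0^1F(t)\,dt$. Approximating $\ln t$ by such $F$ recovers Lieb's bound on the Wehrl entropy [13], and convex $tF(t)$ gives its generalisation by Lieb and Solovej [14]. Equation (14) is a finite-$N$ form of these known inequalities which holds for entangled states as well.

The second model shows that concavity is the natural condition. Give the particles labels and masses $m_i$, keeping a common trap frequency. For a set $S$ with total mass $m_S$ and centre of mass $z_S$, allow an arbitrary real coupling $b_S$:

$$
H=\frac12\sum_i\Big(-\frac{\nabla_i^2}{m_i}+m_i|z_i|^2\Big)+\eta U,\qquad
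U=-\sum_{|S|\ge2}\frac{b_S}{\tau^{|S|-1}}\exp\Big[-\frac{1-\tau}\tau\sum_{i\in S}m_i|z_i-z_S|^2\Big].
\tag{15}
$$

The parameter $0\le\tau<1$ sets the range, and $\tau=0$ denotes the contact limit. We use the coordinates $\sqrt{m_i}\,z_i$, so that $a_i^\dagger=\sqrt{m_i}\,z_i$ and the sum in the exponent is $\sum_\mu|\zeta_\mu|^2$. Since $\int|\zeta|^{2n}e^{-|\zeta|^2/\tau}d^2\zeta=\pi n!\,\tau^{n+1}$, the projected interaction is

$$
W=-\sum_Sb_S\,\tau^{L_S},\qquad 0^{L_S}=P_S .
$$

A subsystem $T$ at rest has energy $E(T)=-\sum_{S\subset T}b_S$, whatever the masses. This energy is called submodular if

$$
\kappa_{ij}(T)=E(T\cup\{i\})+E(T\cup\{j\})-E(T)-E(T\cup\{i,j\})\ \ge\ 0
$$

for all $i\ne j$ and all $T$ containing neither. For identical particles this is condition (A).

Our second result is an equivalence. *Fix $\tau$ and the $b_S$. The state $z_c^L$ is a ground state of the labelled particles for every subsystem, every choice of masses and every $L$ if and only if $E(T)$ is submodular. In that case the gap at every $L\ge1$ is*

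$$
\lambda=\min_{x\ne0,\ \sum m_ix_i=0}\frac{\sum_{i<j}m_im_jk_{ij}|x_i-x_j|^2}{\sum_im_i|x_i|^2},\qquad
k_{ij}=(1-\tau)\sum_{S\ni i,j}\frac{b_S}{m_S},
\tag{16}
$$

*and $\lambda>0$ unless the particles split into two groups that do not interact.* Imposing Bose symmetry within each species keeps $z_c^L$ and cannot reduce the gap.

For the proof, note that Eq. (2) holds with $|S|$ replaced by $m_S$ and with $d_{ij}=\sqrt{m_j}\,a_i-\sqrt{m_i}\,a_j$. The elements of $\mathcal I_1$ are $\sum_im_ix_iz_i$ with $\sum_im_ix_i=0$, and on them $\tau^{L_S}=1-(1-\tau)L_S$. Hence $\epsilon_1-\epsilon_0=\lambda$ for all couplings. Next, $L_S\tau^{L_S}=\tau\sum_\mu c_\mu^\dagger\tau^{L_S}c_\mu$. The derivation of Eq. (9) therefore goes through with

$$
K_{ij}=(1-\tau)\sum_{S\ni i,j}\frac{b_S}{m_S}\,\tau^{L_S}.
$$

Now set $\Pi_i(\xi)=\tau^{(a_i-\sqrt{m_i}\xi)^\dagger(a_i-\sqrt{m_i}\xi)}$, which obeys $0\le\Pi_i\le1$. The product $\prod_{i\in S}\Pi_i$ is $\tau^{L_S}$ times the same displaced operator for the centre of mass of $S$, with amplitude $\sqrt{m_S}\,\xi$. Integrating the displacements of a one-mode operator against $d^2\alpha/\pi$, where $\alpha$ is the amplitude, gives its trace times the identity. So the right side of Eq. (11) becomes $\tau^{L_S}/[(1-\tau)m_S]$. Using $\kappa_{ij}(T)=\sum_{R\subset T}b_{R\cup\{i,j\}}$, we find

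$$
K_{ij}=(1-\tau)^2\sum_{T\not\ni i,j}\kappa_{ij}(T)\int\frac{d^2\xi}\pi\,\Pi_i\Pi_j\prod_{k\in T}\Pi_k\prod_{k\notin T\cup\{i,j\}}(1-\Pi_k).
\tag{17}
$$

Every integrand is a product of commuting positive operators. Submodularity thus gives $K_{ij}\ge0$, and Eq. (10) gives the ground state and the gap. Submodularity passes to subsystems, so the same holds for them.

Each integral in Eq. (17) has a strictly positive expectation in the constant polynomial. Hence $k_{ij}=\langle1|K_{ij}|1\rangle$ vanishes only if all $\kappa_{ij}(T)$ do, that is, only if $b_S=0$ for every $S\ni i,j$. This proves the claim about $\lambda>0$.

For the converse, suppose that some $\kappa_{ij}(T)<0$. Keep only the particles in $T\cup\{i,j\}$. Take $m_i=m_j=1$, and give the others mass $\varepsilon$. In Eq. (16) choose $x_i=1$, $x_j=-1$ and all other components zero. The quotient is

$$
2k_{ij}+\frac\varepsilon2\sum_{l\in T}(k_{il}+k_{jl})\ \longrightarrow\ (1-\tau)\kappa_{ij}(T)<0\qquad(\varepsilon\to0),
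$$

since every set that occurs has $m_S\ge1$. For small $\varepsilon$, the state $z_c^{L-1}(z_i-z_j)$ therefore has lower energy than $z_c^L$ at every $L\ge1$. This proves the second result.

For identical bosons of unit mass the gap can be found exactly at any range. Either (A) or (B) gives $K_{ij}\ge0$. For (A) this is Eq. (17). For (B) the summation in Eq. (13) still applies, because $L_S$ and $L_{S'}$ commute and $L_S\le L_{S'}$ when $S\subset S'$. On $\mathcal I_2$,

$$
1-\tau^{L_S}=\tau(1-\tau)L_S+(1-\tau)^2(1-P_S).
$$

Equations (6) and (7) then give $\epsilon_2=E_N+(1-\tau^2)\Delta$, attained by $\phi$. Bosons have no state in $\mathcal I_1$, so by Eq. (8) their gap is $(1-\tau^2)\Delta$ for all $L\ge2$. Interactions of this kind with different ranges can be added. They share the two lowest states $\Psi_L$ and $\Phi_L$, so their gaps add.

For $\tau>0$, centre of mass rotation persists at finite coupling, uniformly in $L$. Let $g>0$ be the gap found above, for labelled particles or for bosons, and let $u=\sup|U-\epsilon_0|$. The oscillator part of $H$ is $N+\hat L+2\hat n_-$, where $\hat L$ is now the full angular momentum and $\hat n_-$ counts counter-rotating quanta. Separating the centre of mass gives

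$$
H-\hat L-N-\eta\epsilon_0=2\hat n_-^{\rm cm}+h,\qquad h=2\hat n_-^{\rm int}+\eta(U-\epsilon_0).
$$

The internal oscillator vacuum $\Omega$ has $\langle\Omega|h|\Omega\rangle=0$. Take an internal state orthogonal to $\Omega$, whose components with $\hat n_-^{\rm int}=0$ and $\hat n_-^{\rm int}\ge1$ have norms $x$ and $y$. Then

$$
\langle h\rangle\ \ge\ \eta gx^2-2\eta uxy+(2-\eta u)y^2 .
$$

This form is positive definite when $0<\eta<2g/[u(u+g)]$. By the min–max principle, the bottom of the spectrum of $h$ is then a simple eigenvalue whose eigenvector overlaps $\Omega$. Since $h$ is rotation invariant, that eigenvector has zero angular momentum. In this interval of $\eta$, the exact ground state at every $L\ge0$ is therefore unique and equals $z_c^L$ times the exact non-rotating ground state.

We finally return to the contact model, Eq. (1), and ask when repulsion wins. *If the sequence $b_2,\dots,b_N$ changes sign at most once, then $\Psi_L$ is a bosonic ground state for every $L$ if and only if*

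$$
\Delta\ge0\quad\text{and}\quad E_N\le0 .
\tag{18}
$$

Both conditions are necessary for arbitrary couplings. If $\Delta<0$, then $\Phi_L$ lies below $\Psi_L$ for every $L\ge2$. If $E_N>0$, the Laughlin state $\prod_{i<j}(z_i-z_j)^2$, which has zero energy, lies below it at $L=N(N-1)$.

For sufficiency, suppose first that $b_r\ge0$ up to some order $r_0$ and $b_r\le0$ beyond it. The sums $s_m$ rise and then fall to $s_N=\Delta\ge0$, so (B) holds. Suppose instead that $b_r\le0$ up to $r_0$ and $b_r\ge0$ beyond it. Let $R_r$ be the average of $P_S$ over all $r$-element sets, so that $1\ge R_2\ge\dots\ge R_N\ge0$. Comparing each term with $R_{r_0}$ gives

$$
W=-\sum_r\binom Nrb_rR_r\ \ge\ E_NR_{r_0}\ \ge\ E_N .
$$

This proves Eq. (18).

For two- and three-body forces and $N\ge3$, Eq. (18) determines the whole region in which the centre of mass carries the rotation at all $L$:

$$
(N-2)\,b_3\ \ge\ \max\left(-\tfrac32b_2,\,-3b_2\right).
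\tag{19}
$$

In particular, take a pair attraction $-g_2\delta^2(z_i-z_j)$ and a three-body repulsion $g_3\delta^2(z_i-z_j)\delta^2(z_i-z_k)$. The fragmented state is the unique ground state for all $L$ when $4(N-2)g_3<9\pi g_2$. When $4(N-2)g_3>9\pi g_2$, it is not the ground state for any $L\ge2$.

To summarise, centre of mass rotation and the resulting fragmentation do not require every force to be attractive. At weak coupling they follow from concavity of the energy at rest, and the same energies fix the gap exactly. For labelled particles of arbitrary masses the corresponding condition is also necessary. For identical bosons the exact criterion is Eq. (18) whenever the couplings change sign at most once. We have not found a necessary and sufficient condition for identical bosons with several sign changes, and we do not know whether submodularity suffices at strong coupling.

---

[1] P. R. Johnson, E. Tiesinga, J. V. Porto and C. J. Williams, New J. Phys. **11**, 093022 (2009).

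[2] D. S. Petrov, Phys. Rev. Lett. **112**, 103201 (2014).

[3] S. Nikolaou, G. M. Kavoulakis and M. Ögren, arXiv:2305.09422 and arXiv:2407.02221.

[4] N. K. Wilkin, J. M. F. Gunn and R. A. Smith, Phys. Rev. Lett. **80**, 2265 (1998); arXiv:cond-mat/9705050.

[5] P. Nozières and D. Saint James, J. Phys. (Paris) **43**, 1133 (1982).

[6] C. J. Pethick and L. P. Pitaevskii, Phys. Rev. A **62**, 033609 (2000).

[7] B. Mottelson, Phys. Rev. Lett. **83**, 2695 (1999); arXiv:cond-mat/9905053.

[8] M. S. Hussein and O. K. Vorov, arXiv:cond-mat/0108216.

[9] O. K. Vorov, M. S. Hussein and P. Van Isacker, Phys. Rev. Lett. **90**, 200402 (2003); arXiv:cond-mat/0207339.

[10] B. Csikós, Discrete Comput. Geom. **20**, 449 (1998).

[11] G. De Palma, D. Trevisan and V. Giovannetti, IEEE Trans. Inf. Theory **62**, 2895 (2016).

[12] M. Quattropani and F. Sau, Ann. Appl. Probab. **33**, 1136 (2023); arXiv:2106.09552. For averaging over larger sets at positive rates, see S. Spiro, arXiv:2004.13935.

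[13] E. H. Lieb, Commun. Math. Phys. **62**, 35 (1978).

[14] E. H. Lieb and J. P. Solovej, Acta Math. **212**, 379 (2014).
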